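# Chains and self-bound layers in the exact ground state of microwave-shielded dipolar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For bosonic molecules shielded by a circularly polarized microwave, hypernetted-chain calculations predict a gas-like phase at all densities above a critical one, and self-bound layers for repulsion strengths $C_6\lesssim0.028$. We derive rigorous bounds for the same Hamiltonian which change this phase diagram at both ends. At high density $\rho$ the ground state is not gas-like for any $C_6$. The molecules line up in chains along the axis on which the shielding core vanishes, the structure factor grows without bound, and the condensate fraction tends to zero. The energy per particle is asymptotically between $3.56$ and $4.80$ times $C_6^{19/22}\rho^{20/11}$, instead of growing like $\rho^2$. The exponent is set by the transverse zero-point motion in the chains. At low density, layers with negative energy exist for all $C_6\le3/2$, a range more than fifty times larger than the hypernetted-chain prediction.

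## I. Introduction

Microwave shielding [1] has made it possible to condense polar molecules [2] and to observe self-bound molecular droplets [3]. For a single circularly polarized field, the standard effective interaction [4] consists of an inverted dipolar potential and an anisotropic $1/r^6$ core. Its many-body physics has been studied with Jastrow wave functions [5], quantum Monte Carlo simulations [6–8] and an extended Gross-Pitaevskii equation [9]. These works found flat droplets, monolayer crystals and, under confinement, bilayer crystals.

Polterauer and Zillich [10] calculated the phase diagram in the thermodynamic limit with the hypernetted-chain Euler-Lagrange (HNC-EL) method. They found a homogeneous gas-like phase for every repulsion strength $C_6$ once the density is large enough. At lower density it splits into layers, which are self-bound for $C_6\lesssim0.028$.

In this work we study the same Hamiltonian without approximations. Our main result is its equation of state at high density, with exact exponents and a prefactor determined to within 15%, together with the structure of the ground state. To our knowledge neither has been described before. We also prove self-binding for all $C_6\le3/2$. The criterion behind this second result is the familiar mean-field one [9]; what we add is a proof for the singular many-body Hamiltonian and an explicit range.

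The high-density behavior has a simple origin. The core vanishes on the $z$-axis. Molecules stacked along this axis with spacing $d$ therefore pay only a transverse zero-point energy $\sqrt{C_6}/d^4$, in addition to the dipolar repulsion. Chains at a lateral distance $b$ repel each other with an energy $C_6/(db^5)$ per molecule. Balancing the two at fixed $\rho\sim1/(db^2)$ gives $\rho^{20/11}$. The main task is to show that no other state does better.

Related effects are known. Zero-point motion in a narrowing valley was analyzed by Simon [11], and anisotropic repulsion can concentrate classical minimizers on lines [12]. Ordinary dipolar bosons form filaments [13], but through head-to-tail attraction, whereas the chains found here form along the repulsive direction. Our proofs use bounds by positive-definite kernels [14], the vector-field proof of Hardy inequalities [15], and a dilute trial state of the kind used by Seiringer [16].

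Section II defines the model and derives three inequalities. Section III applies them to the equation of state (III A) and the chain structure (III B), and then treats self-bound layers (III C). Section IV summarizes the results, and section V discusses their limits.

## II. Theory

### A. Model

We use the dipole units of Ref. [10], $\hbar=m=r_0=1$, and abbreviate $C=C_6>0$. We write $\mathbf r=(\mathbf x,z)$, where $\mathbf x$ is the in-plane component and $x=|\mathbf x|$. The Hamiltonian is

$$
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v(\mathbf r_{ij}),\qquad v=Cw+D,\tag{1}
$$

$$
w=\frac{x^2(1+\cos^2\theta)}{r^8},\qquad D=\frac{3\cos^2\theta-1}{r^3}=\frac2{r^3}-\frac{3x^2}{r^5}.
$$

At density $\rho$ we place $N=\rho V$ bosons in a periodic cube of volume $V=L^3$. For a pair function $u$ we define

$$
\Sigma[u]=\frac1N\sum_{i=1}^N{\sum_j}'u(\mathbf r_{ij}),
$$

where $j$ runs over all molecules and periodic images except $i$ itself. The potential energy per particle is $\frac12\Sigma[v]$.

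The ground state energy is the infimum over smooth symmetric wave functions that vanish near collisions. We denote by $e(\rho)$ any limit point of the energy per particle as $L\to\infty$; this limit is always taken first. The structure factor is $S(\mathbf k)=\langle|\rho_{\mathbf k}|^2\rangle/N$, with $\rho_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf r_i}$. In sections II, III A and III B, the letter $c$ and the symbols $\lesssim$, $\asymp$ involve only numerical constants.

It is convenient to rescale the $z$-direction. Let $\gamma=2^{1/8}$ and $\tilde r^2=x^2+z^2/\gamma^2$, so that $\tilde r\le r\le\gamma\tilde r$. The ratio $r^8/\tilde r^8$ is a convex function of $\cos^2\theta$ with endpoint values 1 and 2. Hence it is at most $1+\cos^2\theta$, and

$$
w\ge\tilde w\equiv x^2/\tilde r^8.\tag{2}
$$

We put $W=\Sigma[\tilde w]$. For a given length $R$, we denote by $W_<$ and $W_>$ the contributions of pairs with $\tilde r<R$ and $\tilde r\ge R$.

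### B. Dipolar interaction

The dipolar potential is a superposition of Gaussians,

$$
D=\frac2{\sqrt\pi}\int_0^\infty d\tau\,(-\nabla_{\mathbf x}^2)\,e^{-\tau^2r^2}.
$$

We define $\Sigma[D]$ by summing over images before integrating over $\tau$. Splitting the integral at any $\tau=1/\ell$ gives the Ewald sum

$$
\Sigma[D]=\Sigma[P_\ell-x^2Q_\ell]+\frac{4\pi}{NV}\sum_{\mathbf k\ne0}\frac{k_\parallel^2}{k^2}e^{-k^2\ell^2/4}|\rho_{\mathbf k}|^2-\frac8{3\sqrt\pi\,\ell^3},\tag{3}
$$

$$
P_\ell=\frac8{\sqrt\pi}\int_{1/\ell}^\infty\tau^2e^{-\tau^2r^2}d\tau,\qquad Q_\ell=\frac8{\sqrt\pi}\int_{1/\ell}^\infty\tau^4e^{-\tau^2r^2}d\tau .
$$

Other conventions for the $\mathbf k=0$ term add a constant of order $\rho$ to $e$ and affect none of our results. Extending the integrals to $\tau=0$, after using $\tau^4\le\ell^3\tau^7$ in the second one, we find

$$
\max\Big(0,\frac2{r^3}-\frac2{\ell^3}\Big)\le P_\ell\le\frac2{r^3},\qquad 0\le Q_\ell\le\frac{14\ell^3}{r^8}.\tag{4}
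$$

**Lemma 1.** *For every configuration, $0<\eta<1$ and $\ell^3=\eta C/14$,*

$$
\tfrac12\Sigma[v]\ge\tfrac12(1-\eta)CW+\tfrac12\Sigma[P_\ell]-\frac{11}{\eta C}.\tag{5}
$$

*For every $\ell>0$,*

$$
\Sigma[D]\le\Sigma[P_\ell]+\frac4{\sqrt\pi\,\ell^3}\Big(1+\Sigma[e^{-r^2/\ell^2}]\Big).\tag{6}
$$

*Proof.* For (5), drop the nonnegative Fourier sum in (3), and use $x^2Q_\ell\le\eta Cw$ and (2). For (6), drop the negative terms, replace $k_\parallel^2/k^2$ by 1, include $\mathbf k=0$, and return to real space. ∎

### C. Transverse zero-point energy

The neighbors of a molecule form a transverse trap for it. We measure the trap frequency by

$$
\Omega_i=\Big(R^{-8}+{\sum_j}'m(\mathbf r_{ij})\Big)^{1/2},\qquad m=\big(\tilde r^{-4}-R^{-4}\big)_+^2 ,
$$

and write $\bar\Omega=N^{-1}\sum_i\Omega_i$.

**Lemma 2.** *If $L>\gamma R$, the kinetic energy per particle of any state satisfies*

$$
\bar t\ge\sqrt C\,\langle\bar\Omega\rangle-\sqrt C\,R^{-4}-\Big(\frac C2+7\sqrt C\,R^2\Big)\langle W_<\rangle.\tag{7}
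$$

*Proof.* Fix all molecules except $i$. The sums below run over its neighbors with $\tilde r<R$, and derivatives act on $\mathbf x_i$. Put

$$
\Omega=\Omega_i,\qquad \omega=\sum\tilde w,\qquad \mathbf B=\sum\mathbf x\,m,\qquad \mathbf U=\mathbf B/\Omega.
$$

Since $m\le\tilde r^{-8}$, the Cauchy-Schwarz inequality gives $|\mathbf U|^2\le\sum x^2m\le\omega$. With $\nabla m=-8\mathbf x\,\tilde r^{-6}\sqrt m$, the divergence is

$$
\nabla\cdot\mathbf U=2\Omega-\frac{2R^{-8}}\Omega-\frac8\Omega\sum x^2\tilde r^{-6}\sqrt m-\frac{\mathbf B\cdot\sum\nabla m}{2\Omega^3}.
$$

We use $\Omega\ge R^{-4}$, $\sqrt m\le\Omega$ and $\tilde r^{-4}=\sqrt m+R^{-4}\le2\Omega$. The second and third terms are at most $2R^{-4}$ and $8R^2\omega$ in magnitude. For the last term, Cauchy-Schwarz gives

$$
\Big|\sum\nabla m\Big|\le8\sqrt\omega\,\Big(\sum\tilde r^{-4}m\Big)^{1/2}\le8\sqrt{2\omega}\,\Omega^{3/2},
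$$

so its magnitude is at most $4\sqrt2\,\omega\,\Omega^{-1/2}\le6R^2\omega$. Thus $\nabla\cdot\mathbf U\ge2\Omega-2R^{-4}-14R^2\omega$.

Expanding $\int|\nabla\Psi+\sqrt C\,\mathbf U\Psi|^2\ge0$ yields

$$
\int|\nabla\Psi|^2\ge\big\langle\sqrt C\,\nabla\cdot\mathbf U-C|\mathbf U|^2\big\rangle.
$$

Dividing by 2 and averaging over $i$ gives (7). ∎

### D. Lateral repulsion

The third inequality says that the core energy can be small only if many molecules lie on common vertical lines. Let $Y$ be any subset of $\phi N$ molecules, continued periodically. We define

$$
\begin{aligned}
G(s_1,s_2)&=\frac1N\sum_{i,j\in Y}\exp\Big(-\frac{x_{ij}^2}{s_1^2}-\frac{z_{ij}^2}{\gamma^2s_2^2}\Big)\\
&=\frac{\gamma\pi^{3/2}s_1^2s_2}{NV}\sum_{\mathbf k}|\rho^Y_{\mathbf k}|^2e^{-(s_1^2k_\parallel^2+\gamma^2s_2^2k_z^2)/4}.
\end{aligned}\tag{8}
$$

Here $i$ lies in the box, and $j$ includes the images and $j=i$. The quantity

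$$
\Lambda_Y(s)=\frac{G(s,s)}{\sqrt\pi\,\gamma s}
$$

is the line density seen at resolution $s$.

**Lemma 3.** *For every configuration, $R\ge0$ and $0<s\le t$,*

$$
\pi\phi^2\rho\,t^2\le\Lambda_Y(s)+0.82\,t^5W_>+\tfrac12R^5W_<.\tag{9}
$$

*Proof.* The term $\mathbf k=0$ in (8) gives $\Lambda_Y(t)\ge\pi\phi^2\rho t^2$. The Fourier sum also shows that $G(s_1,s_2)/s_2$ is nonincreasing in $s_2$. The growth of $\Lambda_Y$ is therefore bounded by the derivative with respect to $s_1$ alone:

$$
\Lambda_Y'(s)\le\frac2{\sqrt\pi\,\gamma s^4}\,\Sigma\big[x^2e^{-\tilde r^2/s^2}\big].
$$

We integrate from $s$ to $t$ and extend the lower limit to zero. With $J(q)=\int_q^\infty\tau^2e^{-\tau^2}d\tau$, this gives

$$
\Lambda_Y(t)-\Lambda_Y(s)\le\frac2{\sqrt\pi\,\gamma}\,\Sigma\big[\tilde w\,\tilde r^5J(\tilde r/t)\big].
$$

For $\tilde r<R$ we use $J\le\sqrt\pi/4$. For the other pairs we use $J(q)\le(q/2+1/(4q))e^{-q^2}$. With $y=q^2$ it implies

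$$
q^5J(q)\le(y^3/2+y^2/4)e^{-y}<0.79,
$$

the maximum being at $y=(5+\sqrt{41})/4$. Finally, $2\times0.79/(\sqrt\pi\gamma)<0.82$. ∎

## III. Results

### A. Equation of state at high density

We will compare $e(\rho)$ with the energy of a triangular array of chains with line density $\lambda$,

$$
e_{\rm ch}=\min_{\lambda>0}\Big[2\zeta(3)\lambda^3+2\sqrt{2\zeta(8)C}\,\lambda^4+A\,C\rho^{5/2}\lambda^{-3/2}\Big].\tag{10}
$$

Here $A=\frac{45\pi}{256}(\sqrt3/2)^{5/2}Z\approx2.606$, and $Z\approx6.762$ is the sum of $|\mathbf n|^{-5}$ over the nonzero points of the triangular lattice with unit spacing. The lower bound has the same form,

$$
e_{\rm low}=\min_{\lambda>0}\Big[2\lambda^3+2\sqrt C\,\lambda^4+1.98\,C\rho^{5/2}\lambda^{-3/2}\Big].\tag{11}
$$

Replacing $\lambda$ by $1.013\lambda$ in (11) and comparing term by term shows that $e_{\rm low}\ge0.74\,e_{\rm ch}$.

**Theorem 1.** *As $\rho\min(C,C^{3/4})\to\infty$, uniformly in $C>0$,*

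$$
(1-o(1))\,e_{\rm low}\le e(\rho)\le(1+o(1))\,e_{\rm ch}.
$$

*In particular, for fixed $C$ and all sufficiently large $\rho$,*

$$
3.56\;C^{19/22}\rho^{20/11}\le e(\rho)\le4.80\;C^{19/22}\rho^{20/11}.\tag{12}
$$

*In the regime $C^{-1}\ll\rho\ll C^{-13/10}$, which exists for small $C$,*

$$
3.75\;C^{2/3}\rho^{5/3}\le e(\rho)\le4.80\;C^{2/3}\rho^{5/3}.\tag{13}
$$

Equations (12) and (13) follow by minimizing (10) and (11), where the $\lambda^3$ and the $\lambda^4$ term, respectively, is negligible.

**Length scales.** Let $1/d$ be the minimizer in (10), and put $b=(\rho d)^{-1/2}$ and $\varepsilon=d/b$. Stationarity gives

$$
e_{\rm ch}\asymp\frac1{d^3}+\frac{\sqrt C}{d^4}\asymp\frac C{db^5},\qquad \frac{d^3}C+\frac{d^2}{\sqrt C}\asymp\varepsilon^5.\tag{14}
$$

With $\ell_c^3=\min(C,C^{3/4})$ and $u=d/\ell_c$, we have $\varepsilon^5\lesssim u^2+u^3$ and $\rho\ell_c^3=\varepsilon^2/u^3$. Hence $\rho\ell_c^3\to\infty$ forces $u\to0$ and $\varepsilon\to0$. All terms $o(1)$ below vanish with $\varepsilon$. For fixed $C$, one has $d\propto\rho^{-5/11}$ and $b\propto\rho^{-3/11}$.

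**Upper bound.** Place vertical chains with spacing $d$ on a triangular lattice with constant $\beta$, where $\beta^2=2b^2/\sqrt3$. Each site carries one orbital, supported within a distance $\varepsilon d$ of the site. The orbital is a smooth bump in $z$, times a smoothly truncated Gaussian $e^{-x^2/2\sigma^2}$ with

$$
\sigma^2=d^4/\sqrt{8\zeta(8)C}.
$$

By (14), $\sigma/(\varepsilon d)\lesssim\varepsilon^{3/2}$, so the truncation is negligible. The supports are disjoint, so symmetrization does not change the energy.

We bound the dipolar energy by (6) with $\ell=\beta$. All pair kernels are then nonnegative. We can therefore fit the lattice into the box by a strain $O(1/L)$ and leave surplus sites empty. Up to factors $1+o(1)$, the contributions per particle are bounded as follows.

1. The transverse kinetic energy is $1/(2\sigma^2)$. The longitudinal one is $O((\varepsilon d)^{-2})=o(e_{\rm ch})$.
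2. Within a chain, $w\le2x^2/z^8$ and $\langle x_{ij}^2\rangle=2\sigma^2$ give $4\zeta(8)C\sigma^2/d^8$. Together with item 1, this is the second term of (10).
3. Within a chain, $P_\beta\le2/r^3$ gives $2\zeta(3)/d^3$. The rest of (6) is $O(1/(d\beta^2))=o(e_{\rm ch})$.
4. Between chains, the sum along $z$ is a Riemann sum because $d\ll\beta$. Since $\int w\,dz=45\pi/(128x^5)$, it gives $45\pi ZC/(256\,d\beta^5)$, which is the third term of (10).

This proves the upper bound.

**Lower bound.** Consider any state with energy per particle $\bar e\le2e_{\rm ch}$. Equation (5) with $\eta=1/2$, together with (14), gives

$$
\langle W\rangle\lesssim\frac1{db^5}=\frac{\varepsilon^5}{d^6}.\tag{15}
$$

We now choose $\eta=\varepsilon$ and three lengths between $d$ and $b$,

$$
h=d\,\varepsilon^{-1/4}\ \ll\ s=d\,\varepsilon^{-1/3}\ \ll\ R=d\,\varepsilon^{-1/2}.
$$

*Step 1: combining kinetic and potential energy.* We add (5) and (7). The terms $\frac12C\langle W_<\rangle$ cancel. By (14) and (15), each of the errors $1/(\varepsilon C)$, $\varepsilon C\langle W\rangle$, $\sqrt CR^2\langle W\rangle$ and $\sqrt CR^{-4}$ is $O(\varepsilon e_{\rm ch})$. Hence

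$$
\bar e\ge\big\langle\tfrac12\Sigma[P_\ell]+\sqrt C\,\bar\Omega\big\rangle+\tfrac12C\langle W_>\rangle-o(e_{\rm ch}).\tag{16}
$$

*Step 2: energy of a chain.* Call a molecule *aligned* if all its neighbors with $\tilde r<R$ satisfy $x^2\le\varepsilon\tilde r^2$. Let $Y$ be the set of aligned molecules. Every other molecule has a neighbor with $\tilde w>\varepsilon R^{-6}$. By (15),

$$
\langle1-\phi\rangle\le\varepsilon^{-1}R^6\langle W\rangle\lesssim\varepsilon.\tag{17}
$$

For $i\in Y$, let $h_i^+$ be the smallest vertical distance to a neighbor above it with $\tilde r<R$, capped at $h$. If there is no such neighbor, set $h_i^+=h$. Define $h_i^-$ in the same way for the neighbors below, and put $d_i=(h_i^++h_i^-)/2$.

If $h_i^\pm<h$, the corresponding neighbor has $r\le\gamma\tilde r\le h_i^\pm/\sqrt{1-\varepsilon}$. We insert this in (4) and in $\Omega_i\ge(\sqrt{m_+}+\sqrt{m_-})/\sqrt2$, where $m_\pm$ are the contributions of these two neighbors. Since $\gamma^4=\sqrt2$, we obtain

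$$
\tfrac12{\sum_j}'P_\ell(r_{ij})\ge(1-o(1))\sum_\pm(h_i^\pm)^{-3}-c\,h^{-3}-c\,\ell^{-3},
$$

$$
\Omega_i\ge(1-o(1))\sum_\pm(h_i^\pm)^{-4}-c\,h^{-4}.
$$

The subtracted powers of $h$ also cover the capped case, and all subtracted terms contribute $o(e_{\rm ch})$ to (16). By convexity, the two sums are at least $2d_i^{-3}$ and $2d_i^{-4}$.

Put $\lambda_i=1/d_i$ for $i\in Y$ and $\lambda_i=0$ otherwise, and let $\bar\lambda=\langle N^{-1}\sum_i\lambda_i\rangle$. Jensen's inequality turns (16) into

$$
\bar e\ge(1-o(1))\big(2\bar\lambda^3+2\sqrt C\,\bar\lambda^4\big)+\tfrac12C\langle W_>\rangle-o(e_{\rm ch}).\tag{18}
$$

In particular, $\bar\lambda\lesssim1/d$.

*Step 3: line density.* We show that

$$
\Lambda_Y(s)\le(1+o(1))\,N^{-1}\sum_i\lambda_i.\tag{19}
$$

By (8), $G(s,s)/s^3$ is nonincreasing. The pairs with $\tilde r\ge R/2$ therefore contribute to $G(s,s)$ at most

$$
e^{-R^2/8s^2}G(\sqrt2s,\sqrt2s)\le2^{3/2}e^{-R^2/8s^2}G(s,s)=o(1)\,G(s,s).
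$$

For the remaining pairs, let $K_{ij}=e^{-\tilde r_{ij}^2/s^2}$ if $\tilde r_{ij}<R/2$, and $K_{ij}=0$ otherwise.

Fix $i\in Y$. Any two members of $Y$ within $R/2$ of $i$ are within $R$ of each other. Their intervals $(z_j-h_j^-/2,\,z_j+h_j^+/2)$ are therefore disjoint. Each interval has length $d_j$ and lies within $h/2$ of $z_j$. Comparison with the integral of a Gaussian gives

$$
\sum_{j\in Y}K_{ij}d_j\le\sqrt\pi\,\gamma s+h.
$$

Since $K$ is symmetric and $d_j/d_i+d_i/d_j\ge2$,

$$
\sum_{i,j\in Y}K_{ij}\le\sum_{i,j\in Y}K_{ij}\frac{d_j}{d_i}\le(\sqrt\pi\,\gamma s+h)\sum_i\lambda_i.
$$

Because $h\ll s$, this proves (19).

*Step 4: repulsion between chains.* We take the expectation of (9) and use (17), (19) and $R^5\langle W\rangle\lesssim\varepsilon^{5/2}/d$. For all $t\ge s$,

$$
(1-o(1))\,\pi\rho t^2\le\lambda'+0.82\,t^5\langle W_>\rangle,\qquad \lambda'=(1+o(1))\bar\lambda+\varepsilon^{1/2}/d.
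$$

The choice $t^2=5\lambda'/(3\pi\rho)$ is allowed, because it gives $t\gtrsim d\varepsilon^{-3/4}\gg s$. It yields

$$
\tfrac12\langle W_>\rangle\ge(1-o(1))\frac{(3\pi/5)^{5/2}}{3\times0.82}\,\rho^{5/2}\lambda'^{-3/2}.
$$

The numerical factor exceeds $1.98$. Since $\lambda'-\bar\lambda=o(1/d)$ and $\bar\lambda\lesssim1/d$, we may replace $\bar\lambda$ by $\lambda'$ in (18) at a cost $o(e_{\rm ch})$. Thus $\bar e\ge e_{\rm low}-o(e_{\rm ch})$, which completes the proof of Theorem 1. ∎

### B. Structure of the dense ground state

The same inequalities show that chains occur in the ground state itself.

**Theorem 2.** *In the limit of Theorem 1, the ground state has the following properties.*

*(i) For all but a vanishing fraction of the molecules, the nearest neighbor is at a distance $o(\rho^{-1/3})$ and at an angle $o(1)$ from the $z$-axis.*

*(ii) The zero-momentum condensate fraction tends to zero.*

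*(iii) For $d\ll s\ll b$, the mean number of neighbors on the scale $s$ satisfies $\langle\Sigma[e^{-\tilde r^2/s^2}]\rangle\gtrsim s/d$. This exceeds the value for a uniform gas by a factor $\gtrsim(b/s)^2$. The mean of $\sin^2\theta$ over these neighbors is $O((s/b)^5)$.*

*(iv) The structure factor diverges,*

$$
\max_{\mathbf k\ne0}S(\mathbf k)\ge(0.83-o(1))\frac{C\rho^2}{e_{\rm ch}}\asymp\frac bd.
$$

*For fixed $C$ and large $\rho$, this bound exceeds $0.17\,C^{3/22}\rho^{2/11}$.*

*Proof.* (i) Let $Y$ now be the set of molecules without a neighbor at $\tilde r<h$, and $\phi$ its fraction. Its points are $h$-separated, so $\Lambda_Y(h)\le c/h$. Apply (9) with $R=0$, $s=h$ and $t=b\,\varepsilon^{1/20}$. By (15), this gives $\langle\phi^2\rangle\lesssim\varepsilon^{3/20}$.

Thus almost every molecule has a neighbor within $\gamma h$, and $\rho h^3=\varepsilon^{5/4}\to0$. By (17), almost every molecule is also aligned.

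(ii) The condensate fraction is

$$
n_0=\frac1V\int d\mathbf r_2\cdots d\mathbf r_N\Big|\int d\mathbf r_1\,\Psi\Big|^2.
$$

Split the inner integral into the region where $\tilde r_{1j}<h$ for some $j$, which has volume at most $cNh^3$, and its complement. The Cauchy-Schwarz and triangle inequalities give $\sqrt{n_0}\le(c\rho h^3)^{1/2}+\langle\phi\rangle^{1/2}\to0$.

(iii) Let $Y$ contain all molecules, and let $W_0\ge\langle W\rangle$ be independent of $L$. Use (9) with $R=0$ and $t^3=2\pi\rho/(4.1\,W_0)$. Then

$$
\langle\Lambda_Y(s)\rangle\ge\tfrac35\pi\rho t^2\qquad\text{for all }s\le t.\tag{20}
$$

By (5) and Theorem 1, we can take $W_0=(2+o(1))e_{\rm ch}/C$, so that $t\asymp b$. Hence $\langle G(s,s)\rangle\gtrsim s/d$, while the uniform value is of order $\rho s^3=(s/d)(s/b)^2$. For the angles, we use $\sin^2\theta\,e^{-\tilde r^2/s^2}\le c\,s^6\tilde w$ and $s^6\langle W\rangle\lesssim(s/d)(s/b)^5$.

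(iv) Let $S_{\max}$ be the maximum of $S(\mathbf k)$ over $\mathbf k\ne0$. For $L\to\infty$, the Fourier sum (8) gives

$$
\langle\Lambda_Y(s)\rangle\le\pi\rho s^2+\frac{S_{\max}}{\sqrt\pi\,\gamma s}.
$$

Comparing with (20) at $s=t/\sqrt5$, we find

$$
S_{\max}\ge\frac{2\pi^{3/2}\gamma}{5\sqrt5}\,\rho t^3\ge1.66\,\frac{\rho^2}{W_0}.\tag{21}
$$

Inserting $W_0$ proves (iv). ∎

Equation (21) holds for every state and every density. With (5), it shows that a state with $S(\mathbf k)\le S_{\max}$ has energy per particle

$$
\bar e\ge0.83(1-\eta)\frac{C\rho^2}{S_{\max}}-\frac{11}{\eta C}.
$$

Any gas-like branch with a bounded structure factor therefore grows at least like $\rho^2$, and eventually lies above the chain state.

### C. Self-bound layers

We now turn to free space. Let $f(\mathbf r)$ be real, even and Lipschitz continuous, with $f=0$ near the origin and $f=1$ beyond some radius $R_0$. We define

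$$
q=|\nabla f|^2+vf^2,\qquad a[f]=\frac1{4\pi}\lim_{R\to\infty}\int_{r<R}q\,d^3r.
$$

The infimum $a$ of $a[f]$ is the variational scattering length.

**Theorem 3.** *If $a<2/3$, and in particular if $C\le3/2$, there is an $n$-molecule state with negative energy. Consequently, there are infinite layers of finite thickness with negative energy per particle, and $\limsup_{\rho\to0}e(\rho)<0$.*

*Proof.* The appendix shows that $a<0.665$ for $C\le3/2$. Fix $f$ with $a[f]<2/3$, and a real, normalized, smooth function $\varphi$ with compact support. For large $\xi$ and fixed $M$, take $n=\lfloor M\xi\rfloor$ and $\Psi=F\Phi$, with

$$
\Phi=\prod_{i=1}^n\xi^{-3/2}\varphi(\mathbf r_i/\xi),\qquad F=\Big[1+\sum_p\big(f(\mathbf r_p)-1\big)\Big]\,\chi_2\Big(\sum_p\chi_1(r_p)\Big).
$$

The index $p$ labels pairs. The cutoffs are smooth, with values in $[0,1]$. The function $\chi_1$ equals 1 on $[0,R_0]$ and 0 beyond $2R_0$, while $\chi_2$ equals 1 on $[0,1]$ and 0 beyond 2. Constants $c$ may now depend on $f$, $\varphi$ and $C$, but not on $M$ or $\xi$.

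Let $\nu$ be the number of pairs closer than $2R_0$. If $\nu=0$ then $F=1$, and if $\nu=1$ then $F$ equals $f$ for that pair. In general, $F\ne0$ requires that at most one pair is closer than $R_0$. Thus $|F|\le c$, $|\nabla F|\le c\nu$, and $F$ vanishes near collisions. Checking the cases $\nu=0$, $\nu=1$ and $\nu\ge2$ gives

$$
\Big|\tfrac12|\nabla F|^2+F^2\sum_pv(\mathbf r_p)-\sum_pq(\mathbf r_p)\Big|\le c\sum_{p\ne p'}\frac{\mathbb 1(r_p<2R_0)}{(1+r_{p'})^3}.
$$

The mean of the right side with weight $\Phi^2$ is $O(n^4\xi^{-6}\ln\xi)=o(1/\xi)$. Integration by parts gives

$$
\langle\Psi|H|\Psi\rangle=\int\Phi^2\Big(\tfrac12|\nabla F|^2+F^2\sum_pv\Big)-\tfrac12\int F^2\Phi\nabla^2\Phi,
$$

and the last term is at most $cn/\xi^2$.

The function $q-D\,\mathbb 1(r>1)$ is integrable, with integral $4\pi a[f]$. The principal value of $D$ has the Fourier transform $4\pi k_\parallel^2/k^2-8\pi/3$. Therefore

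$$
\limsup_{\xi\to\infty}\xi\,\langle\Psi|H|\Psi\rangle\le cM+2\pi M^2\int\frac{d^3k}{(2\pi)^3}\Big(a[f]-\frac23+\frac{k_\parallel^2}{k^2}\Big)\big|\widehat{\varphi^2}(\mathbf k)\big|^2.
$$

Stretching $\varphi$ in the $xy$-plane concentrates the weight at $k_\parallel/k\to0$, which makes the integral negative. We fix such a $\varphi$, then take $M$ large, and finally $\xi$ large. This gives a flat, compactly supported state with negative energy.

Now put copies of this state on a planar lattice with large spacing $\ell$. Their supports are disjoint, and their mutual interaction is $O(n/\ell^3)$ per molecule. The resulting layer has negative energy per particle. For a cubic lattice with $\ell^3=n/\rho$, the same error bound follows from (3), with the Fourier sum estimated as in (6). This proves the last assertion. ∎

The threshold $C_6\approx0.028$ of Ref. [10] is therefore a property of the thin-layer approximation used there. Our trial state is many interparticle distances thick, which that ansatz was not designed to describe. In terms of the coupling constant $C_6^{-1/3}$ of Ref. [7], sufficiently many molecules bind whenever the coupling exceeds $0.874$.

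## IV. Conclusions

We have derived rigorous bounds for the ground state of the standard model of microwave-shielded bosonic molecules.

For every repulsion strength, the gas-like phase found with the HNC-EL method cannot remain the ground state at high density. The molecules form chains, the peak of the structure factor grows at least like $\rho^{2/11}$, and the condensate fraction vanishes in the limit. The equation of state follows a $\rho^{20/11}$ law, preceded for small $C_6$ by a classical $\rho^{5/3}$ law. In both regimes and across their crossover, the exact energy lies asymptotically between 74% and 100% of the explicit chain energy (10).

At low density, self-binding extends from $C_6\lesssim0.028$ to at least $C_6=3/2$.

## V. Outlook

Theorem 2 establishes chain order on the scale of the chain distance $b$. It does not prove long-range order or a sharp transition, and our estimates give no numerical density for the onset of chain formation. We have not determined the exact prefactor in (12). Nor have we found the largest $C_6$ that allows binding, or the thickness of the equilibrium layer.

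All results concern the Hamiltonian (1). Its core is derived by perturbation theory and describes real molecules quantitatively only at distances $r\gtrsim C_6^{1/3}r_0$ [4]. Non-additive forces also appear at short range [17]. Theorem 3 uses dilute states, but the chain spacing in Theorems 1 and 2 lies below this distance. Those theorems determine what the model does under strong compression and provide a test for approximate many-body methods. Whether chains survive with the full multichannel interaction remains open.

## Appendix: Bound on the scattering length

Let $t=r_c/r$, and let $P_2=P_2(\cos\theta)$ be the Legendre polynomial. We choose $f=0$ for $r<r_c$ and

$$
f=(1-t)^2-\alpha\,t(1-t)^3P_2\qquad\text{for }r\ge r_c.
$$

Cutting off $f-1$ smoothly at a large radius $R_0$ changes $a[f]$ by $O(1/R_0)$, so this function gives an upper bound on $a$. Denoting the angular average by an overline and the gradient on the unit sphere by $\nabla_S$, we have

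$$
a[f]=\int_0^1dt\;\overline{\Big[r_c(\partial_tf)^2+\frac{r_c}{t^2}|\nabla_Sf|^2+\frac{Ct^2}{r_c^3}(1-\cos^4\theta)f^2+\frac2tP_2f^2\Big]}.
$$

The required averages are $\overline{P_2^2}=1/5$, $\overline{|\nabla_SP_2|^2}=6/5$ and $\overline{P_2^3}=2/35$, together with

$$
\overline{(1-\cos^4\theta)P_2^{\,j}}=\frac45,\ -\frac4{35},\ \frac4{35}\qquad\text{for }j=0,1,2.
$$

The remaining integrals are polynomial and give

$$
a[f]=r_c\Big(\frac43+\frac{33\alpha^2}{175}\Big)+\frac C{r_c^3}\Big(\frac4{525}+\frac\alpha{2205}+\frac{2\alpha^2}{40425}\Big)-\frac{2\alpha}{15}+\frac{\alpha^2}{490}.
$$

For $r_c=2/5$, $\alpha=3/4$ and $C=3/2$, this is $0.57576+0.18720-0.09885<0.665$. The expression increases with $C$, so the bound holds for all $C\le3/2$.
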